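# Orthogonal polynomials over circular domains without the summability assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henegan and Miña-Díaz obtained a series representation and strong asymptotics for polynomials orthogonal over a disk with circular holes. They assumed that a Poincaré-type series converges absolutely, and conjectured that it always does. We disprove the conjecture with seven equal holes, and prove that their theorems nevertheless hold for every circular domain. The series representation holds for any Jordan domain with any compact set removed. We also replace their one-term interior formula by a complete asymptotic expansion, and solve their open problem on the distribution of zeros, with bounded error terms.

## 1. Introduction

### 1.1 Notation

Let $dA=dx\,dy/\pi$, $\mathbb D_r=\{|z|<r\}$ and $\mathbb D=\mathbb D_1$. For a bounded open set $\mathcal D$, let $P_n$ be the monic orthogonal polynomial of degree $n$ in $L^2(\mathcal D,dA)$, and put $\kappa_n^{-2}=\int_{\mathcal D}|P_n|^2dA$. We write $H_r$ for the space of functions continuous on $\overline{\mathbb D}_r$ and holomorphic inside, with the supremum norm $\|\cdot\|_r$. Constants $C,c>0$ never depend on $n$.

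A *circular domain* is $\mathcal D=\mathbb D\setminus\bigcup_{j=1}^s\overline D_j$, where the disks $D_j=\{|z-c_j|<r_j\}$ have disjoint closures contained in $\mathbb D$. Put
$$T_j(z)=c_j+\frac{r_j^2z}{1-\bar c_jz}.$$
Let $a_j\in D_j$ be the hyperbolic centre of $D_j$. The map $(z-a_j)/(1-\bar a_jz)$ sends $D_j$ onto a disk $\mathbb D_{\sigma_j}$ and conjugates $T_j$ to multiplication by $q_j=\sigma_j^2$. In particular $T_j(\overline{\mathbb D})\subset D_j$. Set
$$\rho=\max_j|a_j|,\qquad R=\max_j(|c_j|+r_j),\qquad m(r)=\max_j\|T_j\|_r .$$
We exclude the concentric annulus, where $P_n=z^n$, so that $0<\rho<R<1$.

A *word* $\tau$ of length $|\tau|=k\ge0$ is a composition of $k$ of the maps $T_j$. Different words are different maps [HM, Lemma 2.2].

### 1.2 Previous results

Korovkin proved that $P_n(z)/z^n\to1$ for $|z|>R$ (see [HM, §1]). The papers [SSST] and [SS] compare the polynomials of $G$ and $G\setminus K$ for compact $K\subset G$. For $G=\mathbb D$ and $K\subset\overline{\mathbb D}_R$, [SS, §2] gives $(n+1)\kappa_n^{-2}=1+O(R^{2n})$. For one circular hole, [SS, Proposition 3.2] shows that the zeros equidistribute on $|z|=\rho$ along a subsequence.

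The strongest results I know for circular domains are those of Henegan and Miña-Díaz [HM]. They assume
$$\sum_\tau|\tau'(z)|<\infty\quad\text{for some (equivalently, every) }z\in\mathbb D. \tag{S}$$
Under (S) they prove:

* a series representation for $P_n$ and $\kappa_n^{-2}$, their main result (Theorem 4.4);
* complete expansions for $\kappa_n^{-2}$ and for $P_n$ in $|z|>1/R$, and geometric convergence $P_n/z^n\to1$ in $|z|>\rho$ (Theorems 1.3 and 1.5);
* the leading term of $P_n-z^n$ in $|z|\le\rho$ (Theorem 1.6).

They verify (S) in several cases, including $s\le2$, and conjecture that it always holds. They prove convergence of the full sequence of zero distributions only for $s=1$, and leave the case of several holes open. The later integral representation in [MD] concerns weights with finitely many zeros and does not cover holes.

### 1.3 New results

**Theorem 1 (the conjecture is false).** *Remove from $\mathbb D$ the seven closed disks of radius $0.333$ centred at $0$ and at $\frac23\omega$, $\omega^6=1$. Then*
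$$\sum_{|\tau|=k}|\tau'(z)|\ge c\,(1.001)^k\qquad(z\in\mathbb D,\ k\ge0).$$
*Moreover $\sum_\tau|\tau'(z)\tau(z)^n|=\infty$ for every $n\ge0$ and $z\in\mathbb D$.*

So the sums used in [HM] need not converge absolutely. We replace them by a resolvent.

Let $G$ be a bounded Jordan domain, $K\subset G$ a compact set, and $\mathcal D=G\setminus K$. The orthonormal polynomials $e_n=\gamma_nz^n+\cdots$, $\gamma_n>0$, of $G$ form an orthonormal basis of the Bergman space $A^2(G)$ [Ga, Ch. I]. Let $Q_n$ be the orthogonal projection onto the closed span of $\{e_k:k\ge n\}$. Define the operator $L$ on $A^2(G)$ by $\langle Lf,g\rangle=\int_Kf\bar g\,dA$.

**Theorem 2 (arbitrary holes).** *We have $\|L\|<1$. With $M=\sum_{k\ge1}L^k$, for all large $n$,*
$$\gamma_nP_n=(I+M)\sum_{k\ge0}(-Q_nM)^ke_n,\qquad \gamma_n^2\kappa_n^{-2}=\sum_{k\ge0}\langle(-Q_nM)^ke_n,e_n\rangle, \tag{1}$$
*with geometric convergence, in $A^2(G)$ for the first series. If $G=\mathbb D$ and $K\subset\overline{\mathbb D}_R$ with $R<1$, this holds whenever $R^{2n+2}<1-R^2$. If moreover $K$ has positive area, then*
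$$\frac1{n+1}-\kappa_n^{-2}=(1+o(1))\int_K|z|^{2n}dA. \tag{2}$$

In Theorems 3–5, $G=\mathbb D$ and
$$K=K_0\cup\overline D_1\cup\dots\cup\overline D_s .$$
The disks are as in §1.1, with no further restriction. The set $K_0$ is any compact subset of $\mathbb D_\rho$ disjoint from them. Circular domains are the case $K_0=\emptyset$. We shall see that $L=L_0+\dots+L_s$, where
$$L_0f(z)=\int_{K_0}\frac{f(w)\,dA(w)}{(1-z\bar w)^2},\qquad L_jf=T_j'\cdot(f\circ T_j)\quad(j\ge1). \tag{3}$$
For circular domains, therefore, $L^kf=\sum_{|\tau|=k}\tau'\cdot(f\circ\tau)$.

We import one asymptotic result, which concerns a single circle and does not involve (S). If $|c_j|+r_j=R$, then [HM, Proposition 5.1] gives explicit rational functions $C_{j,k}$ such that
$$-\frac1{2\pi i}\oint_{|\zeta|=1/R}\frac{T_j'(\zeta)(T_j(\zeta)/\zeta)^n}{\zeta-z}\,d\zeta\ \sim\ \frac{R^{2n+2}}{2\pi}\sum_{k\ge0}C_{j,k}(z)\frac{\Gamma(k+\frac12)\Gamma(n-k+\frac32)}{\Gamma(n+2)}, \tag{4}$$
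uniformly on closed subsets of $\overline{\mathbb C}\setminus\{|z|=1/R\}$. Let $\mathcal E_n(z)$ be the sum of these asymptotic series over all such $j$.

**Theorem 3 (exterior asymptotics).**

(a) *For $\rho<r<1/\rho$ we have $\|L^k\|_{H_r\to H_r}\le C_rR^{2k}$. The first series in (1) converges in $H_r$ for all large $n$.*

(b) *There are functions $E_n$, holomorphic in $\mathbb D_{1/\rho}$, such that*
$$P_n=\sum_{k\ge0}L^k\big(z^n(1+E_n)\big)\quad\text{in }\mathbb D_{1/\rho},\qquad (n+1)\kappa_n^{-2}=1+E_n(0).$$
*Locally uniformly in $\mathbb D_{1/R}$ we have $E_n\sim\mathcal E_n$, and in particular $E_n=O(n^{-1/2}R^{2n})$.*

(c) *For $\rho<r\le1/R$, we have $P_n/z^n=1+O((m(r)/r)^n)$ uniformly on $|z|\ge r$, and $m(r)<r$. On closed subsets of $|z|>1/R$, we have $P_n/z^n-1\sim\mathcal E_n$ uniformly.*

To describe the interior, put
$$J=\{j:|a_j|=\rho\},\quad \mathcal A=\{a_j:j\in J\},\quad N=n+1,\quad \beta=\frac{\rho^2}{1-\rho^2},$$
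$$\phi_j(z)=\frac{1-\rho^2}{a_j}\,\frac{z-a_j}{1-\bar a_jz}\quad(j\in J),\qquad \psi(t)=1+\frac{t}{1+\beta t}.$$
Define polynomials $b_k$ by the Taylor expansion in $\varepsilon$
$$\Psi(y,\varepsilon):=\psi'(\varepsilon y)\,\psi(\varepsilon y)^{1/\varepsilon-1}=e^y\sum_{k\ge0}b_k(y)\varepsilon^k .$$
Thus $b_0=1$ and $b_1=-(1+2\beta)(y+y^2/2)$. For $j\in J$, $\operatorname{Re}y<0$ and $x>0$, set
$$\Theta_{j,k}(y)=\sum_{v\in\mathbb Z}q_j^vy\;b_k(q_j^vy)\,e^{q_j^vy},\qquad \vartheta_{j,k}(z,x)=\frac{\phi_j'(z)}{\phi_j(z)}\,\Theta_{j,k}\big(x\phi_j(z)\big).$$
The function $\vartheta_{j,k}$ is unchanged when $x$ is replaced by $q_jx$.

Section 5 shows that $\vartheta_{j,k}(\cdot,x)$ is holomorphic on
$$V_j=\{z\in\mathbb D:|T_j(z)|<\rho\}\supset\overline{\mathbb D}_\rho\setminus\{a_j\}.$$
It also shows that, for some $r_*>\rho$, the operator
$$U_j=(I-L)^{-1}\sum_{0\le i\le s,\ i\ne j}L_i$$
maps holomorphic functions on $V_j$ into $H_{r_*}$. Put $F_{j,k}=\vartheta_{j,k}+U_j\vartheta_{j,k}$, where $U_j$ acts in the variable $z$.

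**Theorem 4 (complete interior expansion).** *There is a domain $\Omega\supset\overline{\mathbb D}_\rho\setminus\mathcal A$ such that the following hold for every integer $p\ge0$.*

(a) *Locally uniformly in $\Omega$,*
$$P_n(z)=z^n+\sum_{j\in J}a_j^N\sum_{k<p}\frac{F_{j,k}(z,N)}{N^{k+1}}+O\Big(\frac{\rho^n}{n^{p+1}}\Big).$$

(b) *Let $S_{j,n}=\sum_{v\ge1}L_j^vz^n$. Uniformly on the whole disk $\overline{\mathbb D}_{r_*}$,*
$$P_n(z)=z^n+\sum_{j\in J}\Big(S_{j,n}(z)+a_j^N\sum_{k<p}\frac{U_j\vartheta_{j,k}(z,N)}{N^{k+1}}\Big)+O\Big(\frac{\rho^n}{n^{p+1}}\Big).$$

(c) *For $j\in J$, locally uniformly in $\xi\in\mathbb C$,*
$$a_j^{-n}P_n\big(a_j(1+\xi/n)\big)=\sum_{v\ge0}q_j^ve^{q_j^v\xi}+O(1/n).$$

(d) *The functions $W_n=n\rho^{-n}(P_n-z^n)$ are locally uniformly bounded in $\Omega$, and no subsequence converges to the zero function. In particular, $\|P_n\|_r\asymp\rho^n/n$ for $0<r<\rho$.*

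It follows that **Theorems 1.3, 1.5, 1.6 and 4.4 of [HM] hold for every circular domain**, provided sums over words are taken in order of length. The correspondence is spelled out in §§4–5. The expansion beyond the first term, the uniform formula (b), the scaling limit (c), and the next theorem go beyond [HM] even when (S) holds.

**Theorem 5 (zeros).** *Let $z_1,\dots,z_n$ be the zeros of $P_n$. Then*
$$\sum_{k=1}^n\big|\,|z_k|-\rho\,n^{-1/n}\big|=O(1). \tag{5}$$
*If $\alpha<\alpha'<\alpha+2\pi$ are fixed and $\rho e^{i\alpha},\rho e^{i\alpha'}\notin\mathcal A$, then*
$$\#\{k:z_k\ne0,\ \alpha\le\arg z_k\le\alpha'\}=\frac{\alpha'-\alpha}{2\pi}\,n+O(1). \tag{6}$$
*In particular, the full sequence $\frac1n\sum_k\delta_{z_k}$ converges weakly to normalized arclength on $|z|=\rho$.*

**Related ideas.** Poincaré series of Schottky groups can diverge absolutely (Akaza [Ak]), and Mityushev [Mi] proved uniform convergence results that do not need absolute convergence. Theorem 3(a) is in the same spirit. Divergence for the group does not disprove (S), because (S) involves only words without inverses. Theorem 2 treats the Gram operator as a perturbation of the identity, as [BS] does for simply connected domains. The function $\Theta_{j,0}$ comes from [DMN] and [HM]. Section 6 uses two classical devices: Jensen's formula, and Backlund's method of bounding an argument by counting zeros of a real part.

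## 2. Proof of Theorem 1

### A divergence criterion

The real symmetric kernel
$$\mathsf k_w(z)=|1-z\bar w|^{-2}=\sum_{a,b\ge0}z^a\bar z^b\,\overline{w^a\bar w^b}$$
is positive semidefinite on $\mathbb D$. So the real span $V$ of the functions $\mathsf k_w$ has an inner product with $\langle g,\mathsf k_w\rangle=g(w)$. Put $L_+g=\sum_j|T_j'|\cdot(g\circ T_j)$. Since $T_j'=r_j^2(1-\bar c_jz)^{-2}$,
$$L_+\mathsf k_w(z)=\sum_j\frac{r_j^2}{|(1-\bar c_jz)(1-c_j\bar w)-r_j^2z\bar w|^2}. \tag{7}$$
This is symmetric in $z$ and $w$. Hence $L_+\mathsf k_w=\sum_j|T_j'(w)|\,\mathsf k_{T_j(w)}\in V$, and $L_+$ is a symmetric operator on $V$.

Let $Z\subset\mathbb D$ be finite and nonempty. Put $f=\sum_{w\in Z}\mathsf k_w$ and $\Lambda=\langle L_+f,f\rangle/\|f\|^2$. By Cauchy–Schwarz,
$$\|L_+f\|\ge\Lambda\|f\|,\qquad \|L_+^kf\|^2\le\|L_+^{k-1}f\|\,\|L_+^{k+1}f\|.$$
Therefore $\|L_+^kf\|\ge\Lambda^k\|f\|$, and
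$$\Lambda^{2k}\|f\|^2\le\langle L_+^{2k}f,f\rangle\le\Big(\sup_{\mathbb D}f\Big)\sum_{w\in Z}\sum_{|\tau|=2k}|\tau'(w)|.$$
Every word is a Möbius map with no pole in $\overline{\mathbb D}$, so $\tau'(z)=\tau'(0)(1-bz)^{-2}$ with $|b|<1$. Thus $|\tau'(z)|\ge c|\tau'(w)|$ for all $z\in\mathbb D$ and $w\in Z$. Each $|T_j'|$ is bounded below on $\mathbb D$, which lets us pass from even to odd lengths. We obtain
$$\sum_{|\tau|=k}|\tau'(z)|\ge c\Lambda^k\qquad(z\in\mathbb D,\ k\ge0). \tag{8}$$

### The seven disks

Their radius $r=0.333$ is less than $1/3$, so their closures are disjoint and lie in $\mathbb D$. Take $Z=\{\frac34\omega:\omega^6=1\}$. Then
$$\|f\|^2=6\sum_\omega\Big|1-\frac9{16}\omega\Big|^{-2}=1536\Big(\frac1{49}+\frac2{193}+\frac2{481}+\frac1{625}\Big)<56.11 .$$

The number $\langle L_+f,f\rangle$ is the sum of (7) over $z,w\in Z$. The central disk contributes
$$r^2\sum_{a,b\ge0}r^{2a+2b}\Big|\sum_{z\in Z}z^a\bar z^b\Big|^2\ge36r^2 .$$
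By symmetry, the six outer disks contribute equally. For $c_j=2/3$, substitute $\eta=2\bar\omega-1$, which runs over $1,\ \pm i\sqrt3,\ -2\pm i\sqrt3,\ -3$. The contribution becomes
$$256\,r^2\sum_{\eta,\eta'}|4\eta\overline{\eta'}-9r^2|^{-2}.$$
Listing the 36 pairs gives
$$\begin{aligned}\sum_{\eta,\eta'}|4\eta\overline{\eta'}-1|^{-2}={}&\frac19+\frac4{49}+\frac2{121}+\frac4{129}+\frac4{169}+\frac4{313}+\frac4{361}\\&+\frac4{433}+\frac2{729}+\frac2{777}+\frac4{961}+\frac1{1225}\;>\;0.3073 .\end{aligned}$$
Since $0<1-9r^2<0.002$ and $|4\eta\overline{\eta'}-1|\ge3$, we have $|4\eta\overline{\eta'}-9r^2|\le1.0007\,|4\eta\overline{\eta'}-1|$. Each outer disk therefore contributes more than $78.5\,r^2$. In total,
$$\langle L_+f,f\rangle>507\,r^2>56.22 .$$
Thus $\Lambda>1.001$, and (8) gives the first assertion.

For the second, restrict the sum to the words $T_j\circ\tau$ with $D_j$ a fixed outer disk. Both $|T_j|$ and $|T_j'|$ are bounded below on $\mathbb D$, so this part of the sum already diverges. ∎

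## 3. Proof of Theorem 2

The operator $L$ is positive, and it is compact by Montel's theorem. So $\lambda=\|L\|$ is an eigenvalue. For a unit eigenvector $f$ we have $1-\lambda=\int_{\mathcal D}|f|^2dA>0$. Hence $M$ is positive and compact, and $I+M=(I-L)^{-1}$. Since $Q_n\to0$ strongly, the positive operators $M_n=Q_nMQ_n$ satisfy $\|M_n\|\to0$.

Put $h=(I-L)\gamma_nP_n$. Then $\langle h,e_k\rangle=\gamma_n\int_{\mathcal D}P_n\bar e_k\,dA$. This vanishes for $k<n$ and equals $\gamma_n^2\kappa_n^{-2}$ for $k=n$. In particular $Q_nh=h$. Applying $Q_n$ to $\gamma_nP_n=(I+M)h$ gives $e_n=(I+M_n)h$. So for every $n\ge0$,
$$\gamma_nP_n=(I+M)(I+M_n)^{-1}e_n,\qquad\gamma_n^2\kappa_n^{-2}=\langle(I+M_n)^{-1}e_n,e_n\rangle. \tag{9}$$
When $\|M_n\|<1$, the Neumann series gives (1).

Now let $G=\mathbb D$ and $K\subset\overline{\mathbb D}_R$, so that $e_n=\sqrt{n+1}\,z^n$. Comparing $\int_K$ with $\int_{\mathbb D_R}$ gives $\|Q_nLQ_n\|\le R^{2n+2}$. In particular $\lambda\le R^2$. Since $M\le L/(1-\lambda)$, we get $\|M_n\|\le R^{2n+2}/(1-R^2)$, which gives the stated range of $n$.

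By (9), the spectral theorem and the identity $M=L+L(I-L)^{-1}L$,
$$1-(n+1)\kappa_n^{-2}=(1+o(1))\langle Me_n,e_n\rangle=(1+o(1))\Big(\int_K|e_n|^2dA+O(\|Le_n\|^2)\Big).$$
The Bergman kernel is bounded on $\mathbb D\times K$, so $\|Le_n\|\le C\int_K|e_n|\,dA$.

Let $R'>0$ be the essential supremum of $|z|$ on $K$, and let $0<\delta<R'$. Split $K$ at $|z|=R'-\delta$ and apply Cauchy–Schwarz to the outer part, which has measure at most $2\delta$:
$$\int_K|z|^ndA\le\Big(2\delta\int_K|z|^{2n}dA\Big)^{1/2}+(R'-\delta)^n .$$
Here $(R'-\delta)^{2n}=o\big(\int_K|z|^{2n}dA\big)$, and $\delta$ is arbitrary. Hence $\|Le_n\|^2=o\big(\int_K|e_n|^2dA\big)$, which proves (2). ∎

## 4. Proof of Theorem 3

### Preliminaries

The Bergman kernel of $\mathbb D$ gives $Lf(z)=\int_Kf(w)(1-z\bar w)^{-2}dA(w)$. In the integral over $D_j$, put $w=c_j+r_ju$. The reproducing property turns that integral into
$$\frac{r_j^2}{(1-\bar c_jz)^2}\int_{\mathbb D}f(c_j+r_ju)\Big(1-\frac{r_jz}{1-\bar c_jz}\,\bar u\Big)^{-2}dA(u)=T_j'(z)f(T_j(z)).$$
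This proves (3).

A rotation conjugates $T_j$ to
$$m_j(r)=|c_j|+\frac{r_j^2r}{1-|c_j|r},$$
which has nonnegative Taylor coefficients. So $\|T_j\|_r=m_j(r)$. If $c_j\neq0$, then $m_j$ is increasing and strictly convex on $[0,1/|c_j|)$, with fixed points $|a_j|$ and $1/|a_j|$ in that interval. If $c_j=0$, then $m_j(r)=r_j^2r$. In both cases $m_j\big(1/(|c_j|+r_j)\big)=|c_j|+r_j$. As in [HM, Lemma 4.1], it follows that
$$m(\rho)=\rho,\qquad \rho<m(r)<r\quad(\rho<r<1/\rho),\qquad m(1/R)=R .$$
Also $m_j(\rho)<\rho$ if $j\notin J$, and $m_j(1/R)<R$ if $|c_j|+r_j<R$. If $|c_j|+r_j=R$, the graph of $m_j$ is tangent to the line $r\mapsto R^2r$ at $1/R$. Hence $m(r)\ge R^2r$.

### Part (a)

By (3), for $\rho<r<1/\rho$ the operator $L$ maps $H_{m(r)}$ into $H_r$, with
$$\|Lf\|_r\le C\|f\|_{m(r)}. \tag{10}$$
The iterates of $m$ decrease to $\rho$ on $(\rho,1/\rho)$. Choose $l$ with $m^{\circ l}(1)\le r$ and $m^{\circ l}(r)<1$. By (10), $L^l$ is bounded from $H_r$ to $A^2(\mathbb D)$, and also from $A^2(\mathbb D)$ to $H_r$. On $A^2(\mathbb D)$ we have $\|L^k\|\le R^{2k}$. The factorization $L^{k+2l}=L^lL^kL^l$ now gives the bound in (a).

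Thus $I-L$ is invertible on $H_r$, with inverse $\sum_kL^k$. Since $M=(I-L)^{-1}L$,
$$\|Mf\|_r\le C\|f\|_{m(r)}. \tag{11}$$
This estimate takes the place of (S).

The projection $Q_n$ deletes the Taylor terms of degree less than $n$. Put $\Pi_n=I-Q_n$. Cauchy's estimates give
$$\|z^{-n}Q_nf\|_{r}\le \frac{\|f\|_{r'}}{(r')^{n}(1-r/r')}\quad(r<r'),\qquad |z^{-n}\Pi_nf(z)|\le \frac{n\|f\|_{r'}}{(r')^{n}}\quad(|z|\ge r'). \tag{12}$$
Choose $r'\in(r,1/\rho)$ with $m(r')\le r$. By (11) and (12), $\|Q_nM\|_{H_r\to H_r}\le C(r/r')^n$. This completes the proof of (a).

### Parts (b) and (c)

The function $h_n=(I-L)P_n$ is holomorphic in $\mathbb D_{1/\rho}$. By §3 it vanishes to order at least $n$ at $0$. Write $h_n=z^n(1+E_n)$. Then $P_n=\sum_kL^kh_n$, and
$$\kappa_n^{-2}=\langle h_n,z^n\rangle=\frac{1+E_n(0)}{n+1}.$$
Applying $Q_n$ and $\Pi_n$ to $P_n=h_n+Mh_n$ gives
$$E_n=-z^{-n}Q_nMh_n,\qquad P_n/z^n-1=z^{-n}\Pi_nMh_n. \tag{13}$$
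By (11) and (12) with $r'=1/R$, we have $\|E_n\|_R\le CR^{2n}(1+\|E_n\|_R)$. Therefore
$$\|E_n\|_R=O(R^{2n}). \tag{14}$$

Next, $Mh_n-Lz^n=MLz^n+M(z^nE_n)$. By (10), (11) and (14), its norm in $H_{1/R}$ is $O(m(R)^n+R^{3n})$. The terms $L_jz^n$ with $j=0$ or $|c_j|+r_j<R$ are also exponentially smaller than $R^n$ in this norm. So for some $\theta<1$,
$$\Big\|Mh_n-\sum_{j:\,|c_j|+r_j=R}L_jz^n\Big\|_{1/R}=O\big((\theta R)^n\big). \tag{15}$$

The left side of (4) equals $-z^{-n}Q_nL_jz^n$ for $|z|<1/R$, and $z^{-n}\Pi_nL_jz^n$ for $|z|>1/R$. Insert (15) into (13). By (12), the resulting error is $O(n\theta^nR^{2n})$. This gives the expansions in (b) and (c).

For $\rho<r<1/R$,
$$\|P_n-z^n\|_r=\|z^nE_n+Mh_n\|_r\le C\big((R^2r)^n+m(r)^n\big)\le Cm(r)^n .$$
For $r=1/R$, the same bound follows from (12), (13) and (15). Indeed, majorizing Taylor coefficients gives $\|\Pi_nL_jz^n\|_r\le m_j'(r)m_j(r)^n$. The maximum principle for $P_n/z^n-1$ on $|z|\ge r$ finishes the proof. ∎

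**Comparison with [HM, Theorem 4.4].** That theorem is stated in terms of recursively defined functions $f_{n,k}$. Put $u_k=(z^{n+1}f_{n,2k})'/(n+1)$. With words summed by length, the recursion reads
$$u_0=z^n,\qquad f_{n,2k+1}'=(n+1)Mu_k,\qquad u_{k+1}=-Q_nMu_k .$$
So their series is (1), term by term. Theorem 3(a) gives its convergence on the same disks as in [HM].

## 5. Proof of Theorem 4

### One circle

Fix $j\in J$ and drop the index. Direct substitution gives $z=a\psi(\phi(z))$ and $\phi\circ T=q\phi$. With $t=\phi(z)$, it follows that
$$S_n(z)=a^N\phi'(z)\sum_{v\ge1}q^v\psi'(q^vt)\,\psi(q^vt)^n. \tag{16}$$
This series converges uniformly on $\overline{\mathbb D}$. We have
$$1-|\psi(t)|^2=\frac{d(t)}{|1+\beta t|^2},\qquad d(t)=-2\operatorname{Re}t-(1+2\beta)|t|^2 .$$
Thus $B=\phi(\mathbb D_\rho)=\{d>0\}$ is a disk in the left half-plane, tangent to the imaginary axis at $0$. The function $\psi$ is holomorphic near $\overline B$.

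Now $V=\{z\in\mathbb D:q\phi(z)\in B\}$. So $\operatorname{Re}\phi<0$ on $V$, and $V\supset\overline{\mathbb D}_\rho\setminus\{a\}$.

From $d(xt)=x\big[d(t)+(1+2\beta)(1-x)|t|^2\big]$ we obtain
$$|\psi(xt)|\le\exp\big(-cx\,[d(t)+(1-x)|t|^2]\big)\qquad(t\in\overline B,\ 0\le x\le1). \tag{17}$$
We also use
$$\sup_{u>0}\ \sum_{v\in\mathbb Z}q^vu\,e^{-q^vu}<\infty. \tag{18}$$
This holds because the sum is continuous and invariant under $u\mapsto qu$.

**Lemma 6.** (i) *For $z\in\overline{\mathbb D}_\rho\setminus\{a\}$ and $n\ge1$, we have $|S_n(z)|\le C\rho^nn^{-1}|z-a|^{-2}$.*

(ii) *For every $p\ge0$, locally uniformly in $V$,*
$$S_n(z)=a^N\sum_{k<p}N^{-k-1}\vartheta_k(z,N)+O(\rho^nN^{-p-1}).$$

*Proof.* (i) For $v\ge1$, (17) gives $|\psi(q^vt)|^n\le\exp(-cnq^v|t|^2)$. Now use (16), (18) and $|t|\asymp|z-a|$.

(ii) As $z$ ranges over a compact subset of $V$, the point $qt$ ranges over a compact set $X\subset B$. Let $X^*=\{xw:0\le x\le1,\ w\in X\}$. By (17) and compactness,
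$$|\psi(w)|\le e^{-c|w|},\qquad \operatorname{Re}w\le-c|w|\qquad(w\in X^*).$$
We claim that for $N\ge2$ and $y\in NX^*$,
$$\Big|\Psi(y,1/N)-e^y\sum_{k<p}N^{-k}b_k(y)\Big|\le CN^{-p}e^{-c|y|/4}. \tag{19}$$

Choose $\delta>0$ so that $\psi'/\psi$ and $\ell(w)=w^{-1}\log\psi(w)$ are holomorphic near $|w|\le\delta$. Suppose first that $|y|\le\delta N$. For $0\le\varepsilon\le1/N$,
$$\Psi(y,\varepsilon)=(\psi'/\psi)(\varepsilon y)\,e^{y\ell(\varepsilon y)},\qquad |e^{y\ell(\varepsilon y)}|\le e^{-c|y|},$$
the inequality holding because $\varepsilon y\in X^*$. Hence $|\partial_\varepsilon^p\Psi|\le C(1+|y|)^{2p}e^{-c|y|}$, and Taylor's theorem gives (19).

If $|y|>\delta N$, every term on the left of (19) is $O(e^{-c|y|/2})$, while $e^{-c|y|/4}=O(N^{-p})$. So (19) holds in this case too.

With $y_v=Nq^vt$, formula (16) reads
$$S_n(z)=\frac{a^N}{N}\,\frac{\phi'(z)}{\phi(z)}\sum_{v\ge1}y_v\,\Psi(y_v,1/N).$$
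Insert (19) and sum the errors using (18). It remains to add the terms $y_vb_k(y_v)e^{y_v}$ with $v\le0$. Their sum is exponentially small in $N$, because $\operatorname{Re}y_v\le-c|y_v|$ and $|y_v|\ge cNq^v$. ∎

### Several circles

Let $j\in J$ and $1\le i\le s$ with $i\ne j$. Then $T_i(\overline{\mathbb D}_\rho)\subset\overline{\mathbb D}_\rho\cap D_i\subset V_j$. Also $K_0\subset V_j$. We can therefore choose $r_*\in(\rho,R)$ so close to $\rho$ that:

1. $r_*R^2<\rho$;
2. $m_i(r_*)<\rho$ for all $i\in\{1,\dots,s\}\setminus J$;
3. for each $j\in J$, the compact set $Y_j=K_0\cup\bigcup_{i\ge1,\,i\ne j}T_i(\overline{\mathbb D}_{r_*})$ lies in $V_j$.

By (3) and Theorem 3(a), $U_j$ is defined on functions holomorphic in $V_j$, and
$$\|U_jf\|_{r_*}\le C\sup_{Y_j}|f|. \tag{20}$$
(If $Y_j$ is empty, then $U_j=0$.) Let $\Omega$ be the component of $\mathbb D_{r_*}\cap\bigcap_{j\in J}V_j$ that contains $\overline{\mathbb D}_\rho\setminus\mathcal A$.

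**Parts (a) and (b).** For $j\in J$,
$$L_jz^n=(I-L_j)S_{j,n}=(I-L)S_{j,n}+\sum_{i\ne j}L_iS_{j,n}.$$
Thus $(I-L)^{-1}L_jz^n=S_{j,n}+U_jS_{j,n}$. Theorem 3(b) now gives the exact identity
$$P_n=z^n+\sum_{j\in J}(S_{j,n}+U_jS_{j,n})+(I-L)^{-1}\Big(z^nE_n+\sum_{0\le i\le s,\ i\notin J}L_iz^n\Big).$$
By (14), conditions 1 and 2, and $K_0\subset\mathbb D_\rho$, the last term is $O(\tilde\rho^{\,n})$ in $H_{r_*}$ for some $\tilde\rho<\rho$.

Apply Lemma 6(ii) on $Y_j$ and use (20). This expands $U_jS_{j,n}$ and proves (b). Expanding $S_{j,n}$ as well proves (a).

**Part (c).** Use (b) with $p=0$. For $i\in J\setminus\{j\}$ we have $a_j\in V_i$, so $S_{i,n}=O(\rho^n/n)$ near $a_j$.

The function $z^n+S_{j,n}$ is given by (16) with the sum starting at $v=0$. At $z=a_j(1+\xi/n)$ we have $t=\xi/n+O(n^{-2})$ and $a_j\phi_j'(z)=1+O(1/n)$. Moreover, uniformly in $v\ge0$,
$$\psi'(q_j^vt)\,\psi(q_j^vt)^n=e^{q_j^v\xi}+O(1/n).$$
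Multiplying by $q_j^v$ and summing gives (c).

**Part (d).** Local boundedness is (a) with $p=0$. By (a) with $p=1$ and periodicity in $x$, every subsequential limit of $W_n$ has the form
$$W=\sum_{j\in J}\omega_jF_{j,0}(\cdot,x_j),\qquad|\omega_j|=\rho,\quad x_j\in[q_j,1].$$
Fix $j\in J$ and let $z=ua_j$ with $u\uparrow1$. Then $\phi_j(z)$ is negative and tends to $0$. On the negative axis all terms of $\Theta_{j,0}$ are negative, so by periodicity $\Theta_{j,0}\le-c<0$ there. Hence $|\vartheta_{j,0}(z,x_j)|\to\infty$.

All other terms of $W$ stay bounded, by (20) and because $a_j\in V_i$ for $i\ne j$. Thus $W\not\equiv0$. The estimate for $\|P_n\|_r$ follows, since $n\rho^{-n}z^n\to0$ locally uniformly in $\mathbb D_\rho$. ∎

**Comparison with [HM, Theorem 1.6].** Let $K_0=\emptyset$. Then $f+U_jf$ is the sum, by length, of $\tau'\cdot(f\circ\tau)$ over all words not of the form $T_j\circ\tau_1$. So $F_{j,0}(\cdot,n)$ is the function called $F_{j,n}$ in [HM]. By periodicity, $x\,\partial_xF_{j,0}$ is bounded in $x$, locally uniformly in $z$. Replacing $N$ by $n$ therefore changes $F_{j,0}$ by $O(1/n)$. Their theorem is thus (a) with $p=1$, together with (c) at $\xi=0$.

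## 6. Proof of Theorem 5

Take $n$ large. By Theorem 3(c), for any fixed $r>\rho$ all zeros of $P_n$ then lie in $\mathbb D_r$.

### Moduli

Put $\rho_n=\rho n^{-1/n}$, so that $\rho_n^n=\rho^n/n$. Jensen's formula says
$$\mathcal J(r):=\frac1{2\pi}\int_0^{2\pi}\log|P_n(re^{i\theta})|\,d\theta=\sum_k\log\max(r,|z_k|).$$
By Theorem 4(b) with $p=0$ and Lemma 6(i),
$$|P_n(z)|\le C\rho_n^n\prod_{j\in J}|z-a_j|^{-2}\qquad(|z|=\rho_n).$$
The mean of $\log|z-a_j|$ over this circle is $\log\rho$. Hence
$$\mathcal J(\rho_n)\le n\log\rho_n+C. \tag{21}$$

By Theorem 4(d), $f_n=P_n/\rho_n^n$ satisfies $\|f_n\|_{\rho/2}\le C_0$, and $|f_n(w_n)|\ge c$ for some $|w_n|\le\rho/4$. The function $\log(|f_n|/C_0)$ is subharmonic and nonpositive on $\overline{\mathbb D}_{\rho/2}$. The Poisson kernel of this disk at $w_n$ is at least $1/3$. So the mean of the function over $|z|=\rho/2$ is at least $3\log(c/C_0)$. That is,
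$$\mathcal J(\rho/2)\ge n\log\rho_n-C. \tag{22}$$

Put $\ell_k=\log\big(\max(\rho/2,|z_k|)/\rho_n\big)$. Then (21) says $\sum_k\max(\ell_k,0)\le C$, and (22) says $\sum_k\ell_k\ge-C$. Hence $\sum_k|\ell_k|\le3C$. Since $|z_k|\le1$ and $\rho_n\to\rho$, we have $\big||z_k|-\rho_n\big|\le C|\ell_k|$. This proves (5).

### Arguments

Choose $r'>\rho$ so that the segments $[0,r'e^{i\alpha}]$ and $[0,r'e^{i\alpha'}]$ lie in $\Omega$. By Theorem 3(c), the increment of $\arg P_n$ along the arc $r'e^{i\theta}$, $\alpha\le\theta\le\alpha'$, is $n(\alpha'-\alpha)+o(1)$.

Suppose the error in (6) tends to infinity in modulus along a subsequence. By Theorem 4(d), we may assume that $W_n\to W\not\equiv0$ along it. Choose $\mu\in\{1,i\}$ so that
$$g(r)=\operatorname{Re}\big(\mu W(re^{i\alpha})\big)$$
is not identically zero on $[0,r']$. Define $g_n$ in the same way from $W_n$. These functions extend holomorphically to a fixed complex neighbourhood of $[0,r']$, where $g_n\to g$ locally uniformly.

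Since $P_n=z^n+\rho^nW_n/n$,
$$\frac d{dr}\Big[r^{-n}\operatorname{Re}\big(\mu P_n(re^{i\alpha})\big)\Big]=-\rho^nr^{-n-1}\Big(g_n(r)-\frac rn\,g_n'(r)\Big).$$
The last factor converges to $g$ in the complex neighbourhood. By Hurwitz's theorem it has $O(1)$ zeros on $[0,r']$, counted with multiplicity. By Rolle's theorem, $\operatorname{Re}\big(\mu P_n(re^{i\alpha})\big)$ has $O(1)$ zeros on $(0,r']$, again with multiplicity.

It follows that $P_n$ has $O(1)$ zeros on the segment, the origin being covered by (5). On each interval free of zeros of the real part, $\arg P_n$ changes by at most $\pi$. The same argument applies to $\alpha'$.

Apply the argument principle to the sector of radius $r'$, with small indentations around the boundedly many zeros on its sides. The sides and the indentations contribute $O(1)$. So (6) holds along the subsequence, a contradiction. This proves (6).

Finally, by (5) every weak limit of $\frac1n\sum_k\delta_{z_k}$ is supported on $|z|=\rho$. By (6) it is normalized arclength. ∎

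## References

[Ak] T. Akaza, *Singular sets of some Kleinian groups*, Nagoya Math. J. 26 (1966), 127–143.

[BS] B. Beckermann and N. Stylianopoulos, *Bergman orthogonal polynomials and the Grunsky matrix*, arXiv:1606.00553.

[DMN] P. Dragnev, E. Miña-Díaz and M. Northington, *Asymptotics of Carleman polynomials for level curves of the inverse of a shifted Zhukovsky transformation*, Comput. Methods Funct. Theory 13 (2013).

[Ga] D. Gaier, *Lectures on Complex Approximation*, Birkhäuser, 1987.

[HM] J. Henegan and E. Miña-Díaz, *Asymptotics of polynomials orthogonal over circular multiply connected domains*, arXiv:1904.04810. Their $\rho_a$, $\rho_x$, $K_n$ and $R_{j,k}$ are our $\rho$, $1/R$, $E_n$ and $C_{j,k}$.

[MD] E. Miña-Díaz, *Orthogonal polynomials in weighted Bergman spaces*, arXiv:2301.04749.

[Mi] V. Mityushev, *Convergence of the Poincaré series for some classical Schottky groups*, Proc. Amer. Math. Soc. 126 (1998), 2399–2406.

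[SS] E. B. Saff and N. Stylianopoulos, *Relative asymptotics of orthogonal polynomials for perturbed measures*, arXiv:1608.01803.

[SSST] E. B. Saff, H. Stahl, N. Stylianopoulos and V. Totik, *Orthogonal polynomials for area-type measures and image recovery*, SIAM J. Math. Anal. 47 (2015), 2442–2463.
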